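\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

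\title{Optimal similarities into the unit ball of an operator space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalit and Shamovich proved that $X$ is similar to a point in the open unit ball over an operator space $\cE$ exactly when its spectral radius $\rho_\cE(X)$ is less than one. We find the sharp quantitative form of this theorem. If $X\in M_n(\cE)$, $n\geq2$, $\rho_\cE(X)\leq r<1<L$ and $\|X\|\leq L$, then $\|S^{-1}XS\|\leq1$ for some $S\in\GL_n$ with
\[
\|S\|\|S^{-1}\|\leq \frac{L^2-r^2}{L(1-r^2)}\left(\frac{L^2-r}{L(1-r)}\right)^{n-2}.
\]
For all $n,r,L$ the bound is attained when $\cE=\min(\ell^\infty_2)$. For operators, a Gelfand type formula gives the least condition number and decides similarity into the closed ball. We show that the similarity can always be taken from a given von Neumann algebra containing the coefficients if and only if the algebra is injective or $\cE$ is a row or column space. Rows and columns are also the only spaces for which the minimal spectral radius can replace $\rho_\cE$.
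\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We study the following problem: {\em when a matrix $X$ over an operator space $\cE$ can be moved into the unit ball by a similarity $S$, how well conditioned can $S$ be, and in which algebra can it be found?}
For a single operator with spectral radius less than one, Rota's construction \cite{Rota} produces $S$ from the series $\sum X^{*k}X^k$. A similar series works for row contractions (see Popescu \cite{Pop}). In these cases $S$ is explicit and lies in the unital C*-algebra generated by the data.

For a general $\cE$, Shalit and Shamovich \cite{SS} defined $\rho_\cE(X)$ to be the spectral radius of the image $\iota(X)$ of $X\in B(\cK)\otimes_{\min}\cE$ in $B(\cK)\otimes_{\min}C^*_{\max}(\cE)$. Their main result \cite[Theorem 2.7]{SS} is that, for finite dimensional $\cE$,
\begin{equation}\label{eq:SS}
\rho_\cE(X)<1\quad\Longleftrightarrow\quad \|S^{-1}XS\|<1\ \text{ for some invertible } S\in B(\cK).
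\end{equation}
Scherer, Shalit and Shamovich extended this to every operator space \cite[Theorem 2.1]{SSS}. They and Tornes \cite{Tornes} also studied how $\rho_\cE$ depends on $\cE$. The proofs of \eqref{eq:SS} use Paulsen's similarity theorem \cite[Theorem 9.1]{Paulsen}, and implicitly bound the {\em similarity constant}
\[
\kappa(X)=\inf\{\|S\|\|S^{-1}\| : \|S^{-1}XS\|\leq1\}\in[1,\infty]
\]
by $\sum_k\|\iota(X)^k\|$. They give no bound in terms of $\rho_\cE(X)$, and they do not locate $S$.

Our main result, Theorem \ref{thm:main}, determines the largest possible similarity constant of a matrix of given size, norm and spectral radius. For $n\geq2$ and $0\leq r<1<L$, put
\begin{equation}\label{eq:K}
K_n(r,L)=\frac{L^2-r^2}{L(1-r^2)}\left(\frac{L^2-r}{L(1-r)}\right)^{n-2}.
\end{equation}
We prove that $\kappa(X)\leq K_n(r,L)$ for every $\cE$ and every $X\in M_n(\cE)$ with $\rho_\cE(X)\leq r$ and $\|X\|\leq L$. Equality occurs already in the problem of making two matrices simultaneously contractive. In particular, a similarity with condition number at most $(L/\epsilon)^{n-1}$ brings the norm within $\epsilon\leq L$ of the spectral radius. It follows that $\rho_\cE$ is H\"older continuous of order $1/n$ on the unit ball of $M_n(\cE)$, with constant $2$ (Corollary \ref{cor:holder}).

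The closest earlier estimate that we know concerns the Rota--Strang radius of a family of $n\times n$ matrices bounded by $L$. Colbrook and Stepaniants \cite[Section 2]{CS} construct an $\epsilon$-extremal norm of eccentricity at most $n(2n^2L/\epsilon)^{n-1}$, and deduce H\"older continuity. Their norm need not be Hilbertian, so it does not give a similarity. Like them, we repair a badly conditioned norm by shortening the gaps between its scales. We do so with operator monotone functions, using the interpolation principle of Donoghue \cite{Don} and Kubo--Ando \cite{KA}, and this loses nothing in the constant.

For operators, Theorem \ref{thm:formula} gives the exact value
\[
\kappa(X)=\lim_{k\to\infty}\|\iota(X\oplus I)^k\|,
\]
where $X\oplus I$ is regarded as an element over $\cE\oplus_\infty\bC$. This settles the boundary case $\rho_\cE(X)=1$ by a power boundedness criterion. The formula is closely related to Paulsen's theorem and to the factorization theorem of Blecher and Paulsen \cite{BP}. We prove it directly by Agler's method of cone separation and lurking isometries \cite{Agler}, and recover \eqref{eq:SS} along the way.

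Section \ref{sec:vN} concerns the location of $S$. By Theorem \ref{thm:vN}, one may replace $B(\cK)$ in \eqref{eq:SS} by a von Neumann algebra $\cM$ if and only if $\cM$ is injective or $\cE$ is a row or column space. For representations of groups and C*-algebras, the corresponding link with amenability is due to Pisier \cite{Pis07} (see also \cite{Pis26}). The difficulty here is that $\cE$ is prescribed, and may be arbitrarily close to a row space. The same construction shows that \eqref{eq:SS} holds with the minimal spectral radius of \cite{SS} only for rows and columns (Theorem \ref{thm:min}). Its failure for the polydisc was observed in \cite{SS}, using examples of Ando and Shih \cite{AS}.

In Section \ref{sec:case} we work out the extremal pair. We also show that for each individual $\cE\neq0$ the bound \eqref{eq:K} is optimal up to a factor $e^2(n+1)$. We do not determine the exact constant for each individual space.

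\subsection{Preliminaries and notation}
Throughout, $\cE$ is a closed subspace of $\cB=B(\cH)$, and undecorated tensor products are minimal. We refer to \cite{Paulsen,PisBook} for operator spaces. A {\em column space} is a space completely isometric to $B(\bC,\cL)$ for a Hilbert space $\cL$, and a {\em row space} is one completely isometric to $B(\cL,\bC)$. Thus $\cE$ is a row space exactly when $\cE^\dagger=\{x^*:x\in\cE\}$ is a column space.

We identify $S\in B(\cK)$ with $S\otimes I$, and write $\sigma(X)$ for $(\id\otimes\sigma)(X)$. Every complete contraction $\sigma\colon\cE\to B(\cL)$ extends to a representation of $C^*_{\max}(\cE)$, so
\begin{equation}\label{eq:univ}
\|\sigma(X)^k\|\leq\|\iota(X)^k\| .
\end{equation}
With $P=(SS^*)^{-1}$, the inequality $\|S^{-1}XS\|\leq t$ reads $X^*PX\leq t^2P$. By weak* compactness, the infimum defining $\kappa(X)$ is attained when it is finite, and
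\begin{equation}\label{eq:P}
\kappa(X)\leq c\quad\Longleftrightarrow\quad X^*PX\leq P\ \text{ for some } P\in B(\cK) \text{ with } I\leq P\leq c^2I .
\end{equation}
The {\em minimal spectral radius} is $\rho^{\min}_\cE(X)=\lim_k\|X^{(k)}\cdots X^{(1)}\|^{1/k}$, where $X^{(i)}$ is the copy of $X$ in $B(\cK)\otimes\cB^{\otimes k}$ that uses the $i$th factor $\cB$. It is similarity invariant and at most $\|X\|$, so $\rho^{\min}_\cE\leq\rho_\cE$ by \eqref{eq:SS}.

We shall twice use the following standard fact. If two vectors $\xi,\eta$ induce the same functional on a von Neumann algebra $\cN$, then $a\xi\mapsto a\eta$ $(a\in\cN)$ extends by zero to a partial isometry in $\cN'$.

\section{The similarity constant for general operator balls}\label{sec:const}

We begin with the exact formula. For $X\in B(\cK)\otimes\cE$ we consider $X\oplus I\in B(\cK)\otimes(\cE\oplus_\infty\bC)$, and we denote the embedding of $\cE\oplus_\infty\bC$ in its maximal C*-cover by $\iota$ as well.

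\begin{theorem}\label{thm:formula}
For every operator space $\cE$ and every $X\in B(\cK)\otimes\cE$,
\[
\kappa(X)=\lim_{k\to\infty}\|\iota(X\oplus I)^k\|=\sup_k\|\iota(X\oplus I)^k\|\leq\sum_{k=0}^\infty\|\iota(X)^k\| .
\]
In particular, $X$ is similar to a point in the closed unit ball if and only if $\iota(X\oplus I)$ is power bounded.
\end{theorem}

\begin{proof}
If $S^{-1}XS$ is a contraction, then so is $S^{-1}\iota(X\oplus I)S$. Together with \eqref{eq:univ} for the map $x\oplus\lambda\mapsto\lambda$, this gives $1\leq\|\iota(X\oplus I)^k\|\leq\kappa(X)$. It remains to show that if $1\leq c<\kappa(X)$, then both the lower limit and the sum are at least $c$.

By \eqref{eq:P}, the weak* compact convex set $\{P-X^*PX: I\leq P\leq c^2I\}$ misses the positive cone of $B(\cK\otimes\cH)$. Hence some positive normal functional is strictly negative on it. After replacing $\cH$ by $\cH\otimes\ell^2$, this functional is given by a nonzero vector $\xi\in\cK\otimes\cH$. Thus the normal functional
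\[
\theta(P)=\langle PX\xi,X\xi\rangle-\langle P\xi,\xi\rangle,\qquad P\in B(\cK),
\]
is strictly positive when $I\leq P\leq c^2I$. Let $\theta=\theta_+-\theta_-$ be its Jordan decomposition, and represent $\theta_+$ and $\theta_-$ by vectors $v$ and $u$ in $\cK\otimes\ell^2$. Taking $P$ equal to $c^2$ on the support of $\theta_-$ and to $1$ on its complement, we find that $\|v\|>c\|u\|$.

The vectors $X\xi\oplus u$ and $\xi\oplus v$ induce the same functional on $B(\cK)$. So there is a partial isometry $V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\cH\oplus\ell^2$ with
\begin{equation}\label{eq:lurk}
(I\otimes V)(X\xi\oplus u)=\xi\oplus v .
\end{equation}
On $\cH\oplus(\ell^2)^k$ define the complete contraction $\sigma(x\oplus\lambda)=U(V\oplus I)(x\oplus\lambda I)$. Here $V$ acts on $\cH$ and the first copy of $\ell^2$, and $U$ is the cyclic permutation that moves this copy to the last place. By \eqref{eq:lurk}, $\sigma(X\oplus I)^k$ maps $(\xi,u,\ldots,u)$ to $(\xi,v,\ldots,v)$. Therefore
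\[
\liminf_k\|\iota(X\oplus I)^k\|^2\geq\lim_k\frac{\|\xi\|^2+k\|v\|^2}{\|\xi\|^2+k\|u\|^2}>c^2 .
\]

Finally, suppose that $\sum\|\iota(X)^k\|<\infty$. By \eqref{eq:univ} the series $\sum(AX)^k$ converges, so solving \eqref{eq:lurk} gives $v=Du+\sum_{k\geq0}CX(AX)^kBu$. The operator $CX(AX)^k$ is the lower left corner of $(V(X\oplus0))^{k+1}$, and so its norm is at most $\|\iota(X)^{k+1}\|$. Hence $c\|u\|<\|v\|\leq\sum_{k\geq 0}\|\iota(X)^k\|\,\|u\|$, as required.
\end{proof}

Applying the last inequality of the theorem to $X/t$ for $t>\rho_\cE(X)$, we recover the identity $\rho_\cE(X)=\inf_S\|S^{-1}XS\|$, which is equivalent to \eqref{eq:SS}.

\begin{example}
The summand $I$ cannot be omitted, even for matrices. Let $x_1,x_2$ be orthonormal vectors in a column space, and let $X=\left(\begin{smallmatrix}x_1&0\\x_2&0\end{smallmatrix}\right)$. For $k\geq1$, the only nonzero entries of $\iota(X)^k$ are two contractions in the first column, so $\|\iota(X)^k\|\leq\sqrt2$. But $X^*PX\leq P$ forces $P_{11}+P_{22}\leq P_{11}$, so $\kappa(X)=\infty$.
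\end{example}

We turn to matrices. With a finite union $J\subseteq(0,\infty)$ of open intervals we associate the increasing function
\[
h_J(\lambda)=\exp\int_J\left(\frac1{s+1}-\frac1{s+\lambda}\right)ds,\qquad\lambda>0 .
\]
The next lemma is a case of the classical interpolation inequality for operator monotone functions \cite{Don,KA}. We include its short proof.

\begin{lemma}\label{lem:interp}
Let $X\in M_n(\cE)$, let $Q\in M_n$ be positive definite, and let $r,L>0$. If $X^*X\leq L^2I$ and $X^*QX\leq r^2Q$, then
\[
X^*h_J(Q)X\leq L^2h_J(qQ),\qquad\text{where } q=r^2/L^2 .
\]
\end{lemma}

\begin{proof}
By passing to a limit we may assume that $J$ is bounded. Up to finitely many points, $J=\bigcup_j(a_j,b_j)$ with $0\leq a_1<b_1<a_2<b_2<\cdots$. Then $h_J$ is a positive multiple of $\prod_j(\lambda+a_j)/(\lambda+b_j)$. Since the zeros and poles interlace, all residues are negative, and so
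\[
h_J(\lambda)=c_0+\sum_jc_j\frac{\lambda}{\lambda+b_j},\qquad c_0=h_J(0+)\geq0,\quad c_j>0 .
\]
It suffices to treat each term. The constant term is covered by $X^*X\leq L^2I$. For the others, recall the formula for the parallel sum:
\[
\langle Q(Q+b)^{-1}\xi,\xi\rangle=\min_{\xi=\eta+\zeta}\left(\|\eta\|^2+b^{-1}\langle Q\zeta,\zeta\rangle\right).
\]
If $\xi=\eta+\zeta$, then $X\xi=X\eta+X\zeta$, whence
\[
\langle Q(Q+b)^{-1}X\xi,X\xi\rangle\leq L^2\left(\|\eta\|^2+b^{-1}\langle qQ\zeta,\zeta\rangle\right).
\]
The minimum of the right hand side is $L^2\langle qQ(qQ+b)^{-1}\xi,\xi\rangle$.
\end{proof}

Given $0\leq r<1<L$, we write
\begin{equation}\label{eq:abeta}
a=\frac rL,\qquad \beta=\frac{L-a}{1-r},\qquad\text{so that}\qquad K_n(r,L)=\frac{L(1-a^2)}{1-r^2}\,\beta^{n-2}.
\end{equation}
Direct computation gives $\beta+a=L(1+a\beta)$ and $1<K_2(r,L)\leq\beta$. In particular $K_n(r,L)\leq\beta^{n-1}$. We can now prove the main result.

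\begin{theorem}\label{thm:main}
Let $n\geq2$ and $0\leq r<1<L$. For every operator space $\cE$ and every $X\in M_n(\cE)$ with $\rho_\cE(X)\leq r$ and $\|X\|\leq L$, there is $S\in\GL_n$ such that
\[
\|S^{-1}XS\|\leq1\qquad\text{and}\qquad\|S\|\|S^{-1}\|\leq K_n(r,L).
\]
For $\cE=\min(\ell^\infty_2)$ there is such an $X$ with $\kappa(X)=K_n(r,L)$.
\end{theorem}

\begin{proof}
The last assertion is proved in Proposition \ref{prop:sharp}. For the first, since $K_n$ is continuous in $r$, we may assume that $\rho_\cE(X)<r$. Then $X^*QX\leq r^2Q$ for some positive definite $Q\in M_n$, with eigenvalues $\lambda_1\leq\cdots\leq\lambda_n$. We have no control over these eigenvalues. The plan is to choose $J$ so that $h_J$ grows by the factor $L^2$ between $q\lambda_i$ and $\lambda_i$, and as little as possible elsewhere.

Let $q=a^2$ and $b=(r^2-q)/(1-r^2)>0$. Note that
\[
1+b=\frac{1-q}{1-r^2},\qquad q+b=r^2(1+b),\qquad K_n(r,L)=L(1+b)\beta^{n-2}.
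\]
Define
\[
J_1=(0,b\lambda_1),\qquad J_i=(a\lambda_i/\beta,\,a\beta\lambda_i)\quad(1<i<n),\qquad J_n=(q\lambda_n/b,\infty).
\]
These intervals may overlap. Let $J$ be their union, and let $h=h_J$. We have
\[
\exp\int_{J_i}\left(\frac1{s+q\lambda_i}-\frac1{s+\lambda_i}\right)ds=
\begin{cases}
\dfrac{q+b}{q(1+b)}, & i=1,n,\\[3mm]
\left(\dfrac{\beta+a}{1+a\beta}\right)^2, & 1<i<n,
\end{cases}
\]
and both values equal $L^2$. The integrand is positive and $J_i\subseteq J$, so
\begin{equation}\label{eq:growth}
L^2h(q\lambda_i)\leq h(\lambda_i),\qquad i=1,\ldots,n .
\end{equation}
On the other hand, we may bound the integrand below by a different nonnegative function on each $J_i$, and obtain
\begin{align*}
\log\frac{h(q\lambda_n)}{h(\lambda_1)}&=\int_J\left(\frac1{s+\lambda_1}-\frac1{s+q\lambda_n}\right)ds\\
&\leq\int_{J_1}\frac{ds}{s+\lambda_1}+\sum_{1<i<n}\int_{J_i}\frac{ds}s+\int_{J_n}\left(\frac1s-\frac1{s+q\lambda_n}\right)ds\\
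&=2\log(1+b)+2(n-2)\log\beta .
\end{align*}
In other words,
\begin{equation}\label{eq:cost}
L^2h(q\lambda_n)\leq K_n(r,L)^2\,h(\lambda_1).
\end{equation}

Let $P$ have the same eigenvectors as $Q$, with eigenvalues $\max\{L^2h(q\lambda_i),h(\lambda_1)\}$. By \eqref{eq:growth}, $L^2h(qQ)\leq P\leq h(Q)$. Lemma \ref{lem:interp} now yields
\[
X^*PX\leq X^*h(Q)X\leq L^2h(qQ)\leq P .
\]
By \eqref{eq:cost}, $h(\lambda_1)I\leq P\leq K_n(r,L)^2h(\lambda_1)I$. So $S=P^{-1/2}$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:holder}
Let $X,Y\in M_n(\cE)$ have norms at most $L$. For every $0<\epsilon\leq L$ there is $S\in\GL_n$ with
\[
\|S^{-1}XS\|\leq\rho_\cE(X)+\epsilon\qquad\text{and}\qquad\|S\|\|S^{-1}\|\leq(L/\epsilon)^{n-1}.
\]
Consequently, $|\rho_\cE(X)-\rho_\cE(Y)|\leq2L^{1-1/n}\|X-Y\|^{1/n}$.
\end{corollary}

\begin{proof}
Let $t=\rho_\cE(X)+\epsilon$. If $n=1$ or $t\geq L$, take $S=I$. Otherwise apply Theorem \ref{thm:main} to $X/t$, with the parameters $\rho_\cE(X)/t$ and $L/t$. The corresponding $\beta$ is at most $L/\epsilon$, which proves the first claim. With $\delta=\|X-Y\|$ we get
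\[
\rho_\cE(Y)\leq\|S^{-1}YS\|\leq\rho_\cE(X)+\epsilon+(L/\epsilon)^{n-1}\delta .
\]
If $0<\delta\leq L$, take $\epsilon=L^{1-1/n}\delta^{1/n}$ and then interchange $X$ and $Y$. For other $\delta$ the estimate is trivial.
\end{proof}

The exponent $1/n$ is optimal for every $\cE\neq0$, as one sees by perturbing the corner entry of a nilpotent Jordan block.

\section{Similarities in a von Neumann algebra}\label{sec:vN}

In this section we show that every operator space other than a row or a column space can be used to test whether given unitaries have an invariant state. Here a state $\psi$ is {\em invariant} under $u$ if $\psi(u^*\,\cdot\,u)=\psi$.

\subsection{Norming states}

\begin{definition}\label{def:norming}
Let $Z\in M_{m,n}(\cE)$ be a contraction. A state $\varphi$ on $M_n(\cB)$ is {\em norming} for $Z$ if $\varphi(Z^*Z)=1$. Its {\em input} is its restriction to $M_n$, and its {\em output} is the state $y\mapsto\varphi(Z^*yZ)$ on $M_m$.
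\end{definition}

By the Cauchy--Schwarz inequality, a norming state satisfies
\begin{equation}\label{eq:CS}
\varphi(Z^*Zy)=\varphi(y)=\varphi(yZ^*Z),\qquad y\in M_n(\cB).
\end{equation}
It follows that $\varphi(Z^*\,\cdot\,Z)$ is norming for $Z^*\in M_{n,m}(\cE^\dagger)$, with input and output interchanged. We identify states on $M_n$ with their density matrices.

\begin{lemma}\label{lem:coin}
If $\cE$ is not a column space, then there are a contraction $Z\in M_{m,n}(\cE)$, a projection $p\in M_n$ and a number $0<t<1$ such that
\begin{enumerate}
\item $\varphi(p)=t$ for every norming state $\varphi$ of $Z$;
\item $Z$ has a norming state whose input commutes with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ is norming for $Z$ and $h\in M_n$ is selfadjoint, then \eqref{eq:CS} gives
\begin{equation}\label{eq:subgrad}
\|Z(I+\epsilon h)\|^2\geq1+2\epsilon\varphi(h),\qquad\epsilon\in\bR .
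\end{equation}
Write $\nu(Z)=\sup\|Zv\|$, where $v$ runs over the unit vectors of $\bC^n$. We distinguish two cases.

Suppose first that $\nu(Z_0)<\|Z_0\|$ for some $Z_0\in M_{m,n}(\cE)$. The convex function $g\mapsto\|Z_0g\|$ on $M_n$ is differentiable almost everywhere. Choose a point of differentiability $g$ so close to $I$ that $Z=Z_0g/\|Z_0g\|$ satisfies $\nu(Z)<1$. The left hand side of \eqref{eq:subgrad} is then differentiable at $\epsilon=0$, and its derivative must be $2\varphi(h)$. So all norming states have the same input $\omega$. If $\omega$ were the pure state of a unit vector $v$, then we would have $\varphi(vv^*)=1$ and $\|Zv\|^2\geq\varphi(vv^*Z^*Zvv^*)=1$, contrary to $\nu(Z)<1$. Thus $\omega$ has an eigenvalue $t\in(0,1)$, and we let $p$ be the projection onto a corresponding eigenvector.

Suppose next that $\nu(Z)=\|Z\|$ for all $Z$. We claim that there are columns $C_1,C_2$ over $\cE$ of norm one with
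\[
\|C_1^*C_1+C_2^*C_2\|=2c^2,\qquad 0<c<1 .
\]
Otherwise any two columns of norm one have a common norming state. By induction, $\|\sum x_i^*x_i\|=\sum\|x_i\|^2$ for every finite family in $\cE$. Applied to the identity $|x+y|^2+|x-y|^2=2|x|^2+2|y|^2$, this gives the parallelogram law, so $\cE$ is a Hilbert space. Moreover $\|Z\|^2=\nu(Z)^2=\sup_v\sum_i\|\sum_jz_{ij}v_j\|^2$ for all $Z=(z_{ij})$. This says that $\cE$ is a column space, and the claim is proved.

Let $Z=C_1\oplus C_2$, so that $n=2$, and let $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $w\in\bC^2$, $\|Zw\|^2$ is the supremum of $\sum_i\chi(C_i^*C_i)|w_i|^2$ over the states $\chi$ of $\cB$. For each $\chi$, one of the two coefficients is at most $c^2$ and the other is at most $1$. By symmetry,
\[
\|Z(I+\epsilon h)\|^2=\nu(Z(I+\epsilon h))^2\leq\|\diag(1,c)(I+\epsilon h)\|^2=1+O(\epsilon^2).
\]
By \eqref{eq:subgrad}, $\varphi(h)=0$ for every norming state. So (1) holds with $p=(I+h)/2$ and $t=1/2$. Place norming states of $C_1$ and $C_2$ on the two diagonal corners of $M_2(\cB)$. Their average is norming for $Z$ and has input $I/2$, which gives (2).
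\end{proof}

A {\em chain} is a finite sequence of contractions $Z_i\in M_{n_i,n_{i-1}}(\cE)$, $1\leq i\leq\ell$. A {\em run} of the chain is a choice of a norming state $\varphi_i$ for each $Z_i$, such that the output of $\varphi_i$ is the input of $\varphi_{i+1}$. The run {\em starts} at the input of $\varphi_1$ and {\em ends} at the output of $\varphi_\ell$. The proof of the next lemma uses a triangular variant of John's maximal volume argument.

\begin{lemma}\label{lem:reset}
Let $\dim\cE\geq2$, and let $\omega$ be a state on $M_n$. Some chain has a run from $\omega$ to the unique state of $M_1$, and some chain has a run in the opposite direction.
\end{lemma}

\begin{proof}
The second claim follows from the first, applied to $\cE^\dagger$. Fix $x\in\cE$ of norm one. By starting the chain with $V\otimes x$ for a suitable scalar coisometry $V$, we may assume that $\omega=\diag(s_1,\ldots,s_n)$ with all $s_i>0$. If $n=1$ we are done.

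Let $n=2$, and let $R_0\in M_{1,2}(\cE)$ have linearly independent entries. The upper triangular $g\in M_2$ with $\|R_0g\|\leq1$ form a compact set. Let $g_0$ maximize $\Delta(g)=|g_{11}|^{s_1}|g_{22}|^{s_2}$ on this set, and put $R=R_0g_0$. Since $\Delta$ is multiplicative and homogeneous, $\|Rg\|\geq\Delta(g)$ for all upper triangular $g$. For small $\epsilon>0$ we get
\[
1+\epsilon\|Rg\|\geq\|R(I+\epsilon g)\|\geq\Delta(I+\epsilon g)=1+\epsilon\re\omega(g)+O(\epsilon^2).
\]
Hence $|\omega(g)|\leq\|Rg\|=\||R|g\|$. By the Hahn--Banach theorem there is a functional $\varphi$ on $M_2(\cB)$, of norm at most one, with $\varphi(|R|g)=\omega(g)$ for upper triangular $g$. It takes the value $1$ at the positive contraction $|R|$. Therefore it is a state, and $\varphi(|R|y)=\varphi(y)$ for all $y$. Thus $\varphi$ is norming for $R$. Its input agrees with $\omega$ on upper triangular matrices, and hence on $M_2$.

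For $n>2$, take $R$ as above for weights proportional to $s_{n-1},s_n$, and consider $(I_{n-2}\otimes x)\oplus R$. A convex combination of norming states of the diagonal blocks has input $\omega$ and output $\diag(s_1,\ldots,s_{n-2},s_{n-1}+s_n)$. Induction completes the proof.
\end{proof}

\subsection{A test for invariance}
In this subsection $\cE$ is neither a row nor a column space. In particular $\dim\cE\geq2$.

Take $Z,p,t$ from Lemma \ref{lem:coin}, together with a norming state whose input $\omega$ commutes with $p\in M_n$. Applying the lemma to $\cE^\dagger$ and taking adjoints, we also get a contraction $Y\in M_{n',m'}(\cE)$, a projection $p'\in M_{n'}$ and $0<t'<1$ with the following properties. Every norming state of $Y$ satisfies $\varphi(Y^*p'Y)=t'$, and one of them has an output $\omega'$ that commutes with $p'$.

The chain $(Y\otimes I_n,\ I_{n'}\otimes Z)$ has a run of product states with middle state $\omega'\otimes\omega$. By Lemma \ref{lem:reset} we can extend the chain and the run at both ends. We obtain a chain $(Z_1,\ldots,Z_\ell)$ with
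\[
n_0=n_\ell=1,\qquad Z_j=Y\otimes I_n,\qquad Z_{j+1}=I_{n'}\otimes Z
\]
for some $j$, and a run $(\varphi_i^0)$ in which the output of $\varphi^0_j$ is $\omega'\otimes\omega$. We fix these once and for all, and regard $p'$ and $p$ as commuting projections in $M_{n'}\otimes M_n$.

Now let $u$ be a unitary in a unital C*-algebra $\cA$, and put
\[
W=(I-p'p)\otimes1+p'p\otimes u .
\]
Let $\Gamma(u)$ be the sequence obtained from $(Z_i)$ on replacing $Z_j$ by $WZ_j$. Its terms are contractive matrices over $\cA\otimes_{\max}\cB$. We define {\em runs over $\cA$} as before, except that $\varphi_i$ is now a state on $M_{n_{i-1}}(\cA\otimes_{\max}\cB)$, and its input and output are states on $M_{n_{i-1}}(\cA)$ and $M_{n_i}(\cA)$. Such a run starts and ends at states of $\cA$.

\begin{lemma}\label{lem:test}
Every run of $\Gamma(u)$ over $\cA$ ends at the state at which it starts, and this state is invariant under $u$. Conversely, every invariant state starts a run whose members factor through the minimal tensor product.
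\end{lemma}

\begin{proof}
If $\psi$ is invariant under $u$, then $\omega'\otimes\omega\otimes\psi$ is invariant under $W$, because $\omega'\otimes\omega$ commutes with $p'p$. So $(\varphi_i^0\otimes\psi)$ is a run. This proves the converse.

Let $(\varphi_i)$ be any run, starting at $\psi$. The entries of $Z_i$ commute with $\cA$, so \eqref{eq:CS} gives $\varphi_i(Z_i^*bZ_i)=\varphi_i(b)$ for $b\in\cA$. Thus only $W$ can change the restriction to $\cA$. Consider the states
\[
\gamma=\varphi_j(Z_j^*\,\cdot\,Z_j),\qquad\tilde\gamma=\gamma(W^*\,\cdot\,W)
\]
on $M_{n'}\otimes M_n\otimes\cA$. Then $\gamma|_\cA=\psi$, and $\tilde\gamma$ is the input of $\varphi_{j+1}$.

For positive $y\in M_{n'}\otimes\cA$, the functional $z\mapsto\varphi_{j+1}(yz)$ on $M_n(\cB)$ is positive and vanishes at $I-Z^*Z$. So it is a multiple of a norming state of $Z$. This observation and its analogue for $\varphi_j$ and $Y$ give
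\begin{equation}\label{eq:indep}
\tilde\gamma(py)=t\tilde\gamma(y)\quad(y\in M_{n'}\otimes\cA),\qquad
\gamma(p'y)=t'\gamma(y)\quad(y\in M_n\otimes\cA).
\end{equation}
Let $b\in\cA$. Since $W$ is the identity on the range of $I-p'$,
\[
(1-t')\gamma(pb)=\tilde\gamma((I-p')pb)=t\,\tilde\gamma((I-p')b)=t(1-t')\psi(b).
\]
So $\gamma(pb)=t\psi(b)$, and consequently
\[
\tilde\gamma(p'pb)=t't\,\psi(u^*bu),\qquad\tilde\gamma(p'(I-p)b)=t'(1-t)\psi(b).
\]
The first identity in \eqref{eq:indep}, with $y=p'b$, says that $(1-t)\tilde\gamma(p'pb)=t\,\tilde\gamma(p'(I-p)b)$. Hence $\psi(u^*bu)=\psi(b)$. Adding $\tilde\gamma((I-p')b)=(1-t')\psi(b)$ to the two displayed values, we find that $\tilde\gamma(b)=\psi(b)$. So the run ends at $\psi$.
\end{proof}

Given unitaries $u_1,\ldots,u_d\in\cA$, concatenate $\Gamma(u_1),\ldots,\Gamma(u_d)$ into a single sequence $X_1,\ldots,X_{d\ell}$. Let $X=X(u_1,\ldots,u_d)$ be the cyclic block matrix that has $X_i$ in position $(i,i-1)$, with indices modulo $d\ell$, and zeros elsewhere. It is a contraction in $M_N(\cA)\otimes\cE$, where $N$ depends only on $\cE$ and $d$.

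\begin{proposition}\label{prop:test}
There is an invertible $S\in M_N(\cA)$ with $\|S^{-1}XS\|<1$ if and only if $u_1,\ldots,u_d$ have no common invariant state on $\cA$.
\end{proposition}

\begin{proof}
We first show that there is no such $S$ exactly when some state $\varphi$ on $M_N(\cA)\otimes\cB$ satisfies
\begin{equation}\label{eq:stationary}
\varphi(X^*PX)=\varphi(P),\qquad P\in M_N(\cA).
\end{equation}
Such a state rules out $X^*PX\leq c^2P$ with $c<1$ and $P$ positive and invertible. Conversely, suppose that $P-X^*PX$ is positive and invertible for some selfadjoint $P$. As $X$ is a contraction, this remains true after adding a large multiple of $I$ to $P$, and then $S=P^{-1/2}$ works. So if there is no $S$, the real subspace $\{P-X^*PX:P=P^*\}$ misses the interior of the positive cone, and separation gives $\varphi$.

If there is a common invariant state, Lemma \ref{lem:test} gives a run of $X_1,\ldots,X_{d\ell}$ that ends where it starts and factors through the minimal tensor product. Place its members on the diagonal blocks. Their average satisfies \eqref{eq:stationary}.

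Conversely, let $\varphi$ satisfy \eqref{eq:stationary}. Taking $P=I$ shows that $\varphi(X^*X)=1$. If $e_i$ is the projection onto the $i$th block, then $X^*e_iX=X^*Xe_{i-1}$, so all the $\varphi(e_i)$ are equal. By \eqref{eq:stationary}, the normalized restrictions of $\varphi$ to the diagonal blocks form a run. By Lemma \ref{lem:test}, its starting state is invariant under every $u_i$.
\end{proof}

\subsection{The location of the similarity}
We use the standard structure theory of von Neumann algebras and the permanence properties of injectivity \cite{Tak}, together with the following two results.

\begin{enumerate}
\item[(A)] An injective von Neumann algebra with separable predual is generated by an increasing sequence of finite dimensional subalgebras (Connes \cite{Connes}; see \cite[Chapter XVI]{Tak}).
\item[(B)] A finite von Neumann algebra $\cN\subseteq B(\cK)$ fails to be injective if and only if there are a nonzero central projection $z$ and finitely many unitaries in $z\cN$ with no common invariant state on $B(z\cK)$.
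\end{enumerate}
Statement (B) is the hypertrace criterion of Connes and Haagerup. In \cite[Lemma 2.2]{Haag} the unitaries are obtained with $\|\sum_{i=1}^mu_i\otimes\bar u_i\|<m$. This excludes an invariant state, which by convexity and the Powers--St{\o}rmer inequality would give almost invariant Hilbert--Schmidt operators. For the converse, compose a trace with a conditional expectation.

To fit our block matrix inside a given algebra, we need a bound on the number of unitaries.

\begin{lemma}\label{lem:four}
If $\cM\subseteq B(\cK)$ is not injective, then there are a nonzero projection $e\in\cM$ and four unitaries in $e\cM e$ that have a common invariant state on $e\cM e$, but none on $B(e\cK)$.
\end{lemma}

\begin{proof}
Suppose first that $\cM$ is finite. Then a trace provides the invariant state on any corner. Passing to a central summand, we may assume that $\cM$ is of type $\mathrm{II}_1$ and has a faithful normal tracial state $\tau$. By (B), some finite set of unitaries generates a noninjective subalgebra. Choosing a minimal such set, we get an injective subalgebra $\cR$ with separable predual and a unitary $v$ such that $\cN=W^*(\cR,v)$ is not injective.

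Apply (B) to $\cN$. After cutting down by $z$, we may assume that there are unitaries $u_1,\ldots,u_m\in\cN$ with no common invariant state on $B(\cK)$. By weak* compactness there is $\epsilon>0$ such that
\begin{equation}\label{eq:gap}
\max_i\|\psi(u_i^*\,\cdot\,u_i)-\psi\|>3\epsilon\quad\text{for all states $\psi$ on } B(\cK).
\end{equation}
Fix an integer $k\geq4m/\epsilon^2$. By (A) and Kaplansky's theorem, there are a finite dimensional unital subalgebra $F\subseteq\cR$ and unitaries $a_i\in C^*(F,v)$ such that $y=\sum_i|u_i-a_i|^2$ satisfies $\tau(y)<\epsilon^2/k$. The spectral projection $f=1_{(\epsilon^2,\infty)}(y)$ then satisfies
\[
\tau(f)<1/k,\qquad y\leq\epsilon^2+4mf .
\]
The center valued trace of $f$ is at most $1/k$ on some nonzero central projection $e$ of $\cM$. So $ef$ lies under one of $k$ equivalent projections with sum $e$. Let $w\in e\cM$ be a unitary that permutes these cyclically. Our four unitaries are $w$, $ev$, and two unitary generators of $eF$.

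Suppose that they have a common invariant state on $B(e\cK)$, and extend it by compression to a state $\psi$ on $B(\cK)$. Invariance under $w$ gives $\psi(f)\leq1/k$, so $\psi(y)\leq2\epsilon^2$. The centralizer of $\psi$ is a C*-algebra containing $F$ and $v$, so $\psi$ is invariant under every $a_i$. By the Cauchy--Schwarz inequality,
\[
\|\psi(u_i^*\,\cdot\,u_i)-\psi\|\leq2\psi(|u_i-a_i|^2)^{1/2}\leq2\sqrt2\,\epsilon,
\]
which contradicts \eqref{eq:gap}.

In general, either the finite or the properly infinite summand of $\cM$ is not injective. So it remains to treat a properly infinite $\cM$. Then $\cM\cong\cM\,\overline\otimes\,B(L^2(\bR))$ contains a copy $\cN$ of the crossed product of $\cM$ by a modular group. This algebra is semifinite, and it is the fixed point algebra of an action of $\bR$ on $\cM$. In turn, $\cM$ is isomorphic to the fixed point algebra of the dual action on $\cN$ \cite[Chapters X and XII]{Tak}. Averaging these two actions with an invariant mean shows that there is a conditional expectation $\Phi\colon\cM\to\cN$, and that $\cN$ is not injective. Being semifinite, $\cN$ has a finite corner that is not injective. Apply the first part of the proof to this corner, and compose the resulting invariant state on $e\cN e$ with $\Phi$.
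\end{proof}

\begin{theorem}\label{thm:vN}
For an operator space $\cE$ and a von Neumann algebra $\cM\subseteq B(\cK)$, the following are equivalent.
\begin{enumerate}
\item For every $X\in\cM\otimes\cE$ with $\rho_\cE(X)<1$ there is an invertible $S\in\cM$ with $\|S^{-1}XS\|<1$.
\item $\cM$ is injective, or $\cE$ is a row space, or $\cE$ is a column space.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is a conditional expectation $\Phi\colon B(\cK)\to\cM$. Applying $\Phi\otimes\id$ to an inequality $X^*PX\leq c^2P$ gives $X^*\Phi(P)X\leq c^2\Phi(P)$. So (1) follows from \eqref{eq:SS}.

If $\cE$ is a column space we use the series of Rota and Popescu. We may take $\cE=B(\cH)q$ for a rank one projection $q$. Then $X^*PX=\Psi(P)\otimes q$ for a positive map $\Psi\colon\cM\to\cM$, and $\|X^{(k)}\cdots X^{(1)}\|^2=\|\Psi^k(I)\|$. Since $\rho^{\min}_\cE(X)<1$, the series $P=\sum_{k\geq0}\Psi^k(I)$ converges in norm. As $\Psi(P)=P-I$, we may take $S=P^{-1/2}$. The case of a row space follows by taking adjoints.

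Now suppose that (2) fails, and let $N$ be the size in Proposition \ref{prop:test} for $d=4$. The type I summand of $\cM$ is injective. Its complement has the form $M_N(\cM_0)$ for a noninjective algebra $\cM_0\subseteq B(\cK_0)$. Apply Lemma \ref{lem:four} to $\cM_0$ to get $e$ and $u_1,\ldots,u_4$, and let $X=X(u_1,\ldots,u_4)$. Its coefficients lie in the corner $M_N(e\cM_0e)$ of $\cM$.

Proposition \ref{prop:test} with $\cA=B(e\cK_0)$ shows that $\rho_\cE(X)<1$. If (1) held, we would have $X^*PX\leq c^2P$ with $c<1$ and a positive invertible $P\in\cM$. The compression of $P$ to the corner would satisfy the same inequality. This contradicts Proposition \ref{prop:test} with $\cA=e\cM_0e$.
\end{proof}

For example, every noninjective von Neumann algebra contains two operators that are simultaneously similar to strict contractions, but not by any similarity from the algebra.

\subsection{Application to the minimal spectral radius}

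\begin{theorem}\label{thm:min}
If $\cE$ is a row or a column space, then $\rho^{\min}_\cE=\rho_\cE$. For every other operator space there is a square matrix $X$ over $\cE$ with $\rho^{\min}_\cE(X)<\rho_\cE(X)=1$.
\end{theorem}

\begin{proof}
The first claim, noted in \cite{SS} in finite dimensions, follows from the second paragraph of the preceding proof, which used only that $\rho^{\min}_\cE(X)<1$.

For the second, let $u_1,u_2\in M_2$ be anticommuting unitaries, and let $X=X(u_1,u_2)\in M_{2N}(\cE)$. The trace of $M_2$ is invariant, so $\rho_\cE(X)=1$ by Proposition \ref{prop:test}. Put
\[
G=X_{2\ell}^{(2\ell)}\cdots X_1^{(1)}\in M_2\otimes\cB^{\otimes2\ell}.
\]
The product $X^{(k)}\cdots X^{(1)}$ has at most one nonzero block in each block row and column. Each such block is a product of contractions that includes at least $k/(2\ell)-2$ copies of $G$. So it suffices to prove that $\|G\|<1$.

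Suppose that $\|G\|=1$. Represent $M_2\otimes\cB^{\otimes2\ell}$ on a Hilbert space $\cL$ in which $G$ attains its norm at a unit vector $\xi_0$. Then all the vectors $\xi_i=X_i^{(i)}\xi_{i-1}$ have norm one. Let $\xi=\xi_\ell\in\cL$. Let $\cN_1$ and $\cN_2$ be the von Neumann algebras generated by the first $\ell$ and the last $\ell$ copies of $\cB$. They commute with each other and with $u_1,u_2$.

The vector states of $\xi_0,\ldots,\xi_{\ell-1}$ give a run of $\Gamma(u_1)$ over $\cA=\cN_1'$, which ends at the vector state of $\xi$. By Lemma \ref{lem:test}, the vectors $\xi$ and $u_1\xi$ induce the same state on $\cN_1'$. Hence $u_1\xi=w_1\xi$ for some $w_1\in\cN_1$. Likewise, $\xi_\ell,\ldots,\xi_{2\ell-1}$ give a run of $\Gamma(u_2)$ over $\cN_2'$ that starts at the vector state of $\xi$. Hence $u_2\xi=w_2\xi$ for some $w_2\in\cN_2$. But then
\[
u_1u_2\xi=w_2w_1\xi=w_1w_2\xi=u_2u_1\xi,
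\]
which is impossible because $u_1u_2=-u_2u_1$.
\end{proof}

\section{A case study: the extremal pair}\label{sec:case}

Fix $n\geq2$ and $0\leq r<1<L$. We use the notation \eqref{eq:abeta} and write $K=K_n(r,L)$. Let $V\in M_n$ be the nilpotent shift with ones on the superdiagonal, and put
\[
T=L(aI+V)(I+aV)^{-1}.
\]
M\"obius transforms of the shift are familiar from extremal problems for resolvents of matrices (see, e.g., \cite{SZ}). The matrix $T$ is upper triangular with all diagonal entries equal to $r$, and $\|T\|\leq L$ by von Neumann's inequality.

\subsection{Two matrices}
Let $U=\diag(1,-1,\ldots,-1,1)$, with $U=I$ when $n=2$. The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Over $\cE=\min(\ell^\infty_2)$, the pair $X=(T,UTU)$ satisfies $\|X\|\leq L$, $\rho_\cE(X)=r$ and $\kappa(X)=K$.
\end{proposition}

\begin{proof}
Diagonal similarities bring both matrices arbitrarily close to $rI$, and both have $r$ as an eigenvalue. So $\rho_\cE(X)=r$, and it remains to prove that $\kappa(X)\geq K$. With $e_1,\ldots,e_n$ the standard basis, put
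\[
w=\frac{L(1-a^2)}{1-r}\sum_{1<i<n}\beta^{n-1-i}e_i,\qquad x=rKe_1+w+e_n,\qquad y=Ke_1+w+re_n .
\]
We claim that $Tx=y$. Indeed, the equation $(I+aV)y=(rI+LV)x$ amounts to $y_n=rx_n$ and
\[
y_i-rx_i=Lx_{i+1}-ay_{i+1},\qquad1\leq i<n,
\]
and here both sides equal $L(1-a^2)\beta^{n-1-i}$.

Suppose that both matrices are contractions for the norm $\|z\|_P^2=\langle Pz,z\rangle$, where $P$ is positive definite. Since $UTU$ maps $Ux$ to $Uy$,
\[
\|y\|_P^2+\|Uy\|_P^2\leq\|x\|_P^2+\|Ux\|_P^2 .
\]
The matrix $U$ fixes $e_1$ and $e_n$, and $Uw=-w$. By the parallelogram law the inequality becomes $\|Ke_1+re_n\|_P^2\leq\|rKe_1+e_n\|_P^2$. The mixed terms on the two sides agree, and we are left with
\[
(1-r^2)K^2P_{11}\leq(1-r^2)P_{nn}.
\]
By \eqref{eq:P}, $\kappa(X)\geq K$.
\end{proof}

\subsection{A single matrix}
The matrix $T$ alone shows that the exponential rate $\beta$ is the correct one in every operator space.

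\begin{proposition}
For every $\cE\neq0$ there is $X\in M_n(\cE)$ with $\|X\|\leq L$, $\rho_\cE(X)=r$ and $\kappa(X)\geq e^{-2}K/(n+1)$.
\end{proposition}

\begin{proof}
Take $X=T\otimes x$ for a unit vector $x\in\cE$, so that $\rho_\cE(X)=r$ and $\kappa(X)=\kappa(T)$. The Neumann series gives $\kappa(T)\geq(z-1)\|(zI-T)^{-1}\|$ for $z>1$. We have
\[
(zI-T)^{-1}=\frac{I+aV}{z-r}\sum_{k=0}^{n-1}\mu^kV^k,\qquad\mu=\frac{L-az}{z-r}.
\]
Choose $z=1+(1-r)/n$. Then $(z-1)/(z-r)=1/(n+1)$ and $\mu=(n\beta-a)/(n+1)\geq\beta(n-1)/(n+1)$. Looking at the $(1,n)$ entry of the resolvent, we conclude that
\[
\kappa(T)\geq\frac{\mu^{n-1}}{n+1}\geq\frac{e^{-2}\beta^{n-1}}{n+1}\geq\frac{e^{-2}K}{n+1}.\qedhere
\]
\end{proof}

\end{document}
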